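# A Short Proof of Gross's Smoothing Theorem for Type III Contractions

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

By a Calabi-Yau threefold we mean a complex projective threefold $X$ with at worst canonical singularities, $\omega_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. Since the work of Friedman [3] and Reid [13], one has hoped to connect the many families of such threefolds by contracting and then smoothing. Gross's program [5] for doing this projectively depends on knowing when the image of a *primitive* contraction, one which does not factor in the projective category, can be smoothed. Small contractions and contractions of a divisor to a point are treated in [4]. For the remaining ones, said to be of type III, the main result of [5] is

**Theorem 0.1.** *Suppose that $\tilde X$ is a non-singular Calabi-Yau threefold and that $\pi:\tilde X\to X$ is a primitive contraction whose exceptional divisor $E$ maps onto a curve $C$. If $C\cong\mathbf P^1$, assume that $E^3\ne7,8$. Then $X$ is smoothable.*

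The proof in [5] has two parts. When $C$ has genus $g\ge1$, it counts the curves which survive a general deformation of $\tilde X$, by a case analysis that uses Wilson's results on pseudo-holomorphic curves. When $g=0$, it studies the sheaf $\mathbf T^1_X$ through the possible singularities of $E$ and compares the tangent spaces of $Def(\tilde X)$ and $Def(X)$ by spectral sequences. It then needs the theorem of [4] that obstructions to deforming $X$ are local. The case $E^3=6$ takes extra care, because $Def(X)$ can then be singular.

We replace these arguments by the computation of one Euler characteristic:
$$\delta:=\chi(\Omega^1_X)-\chi(\Omega^1_{\tilde X})=14(1-g)-2E^3.$$
If $X$ is embedded in a product of $\rho(X)$ projective spaces, its normal bundle has no $H^2$. The usual lower bound for the dimension of the Hilbert scheme then says that $X$ has at least $\delta-1$ more moduli than $\tilde X$. This leads to a smoothing whenever $\delta\ge2$, in every genus and whether or not $E$ is normal (Theorem 2.4). If $g\ge1$ and $\delta\le0$, a general deformation of $\pi$ is already an isomorphism (Theorem 1.4). We never compute $\mathbf T^1_X$, classify the singularities of $E$, or ask whether $Def(X)$ is smooth.

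No result of [4] or [5] is used. As in [5], we start from Wilson's description of the singularities of $X$ and finish with the theorem of Namikawa and Steenbrink on terminal threefolds. The one tool not available in 1995 is the existence of $\mathbf Q$-factorial terminalizations [1]. It takes the place of the simultaneous resolutions and flops in [5], Lemma 1.6, and plays no part in producing deformations of $X$.

Several ideas are borrowed. The plan of finding deformations of $X$ which do not come from $\tilde X$, and showing that these are $\mathbf Q$-factorial and terminal, is Gross's. So is the use of the sequence (1.3.2). Namikawa [11] compares the deformations of a variety with those of its terminalization in the symplectic setting. That Hodge theory prevents $E$ from deforming when $g\ge1$ goes back to Wilson [15] and Namikawa [10]. The vanishing in Proposition 2.1 is an elementary instance of the well-known principle that cohomology classes annihilate obstructions (see [9]).

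## §1. Type III Contractions.

Let $\pi:\tilde X\to X$ be a primitive contraction of a non-singular Calabi-Yau threefold, taking a divisor $E$ onto a curve $C$.

**Theorem 1.1** (Wilson).

*(a) $\pi$ contracts a single extremal ray, and its exceptional locus $E$ is irreducible.*

*(b) $C$ is non-singular and is the singular locus of $X$. Each point of $C$ is a cDV point of $X$, in particular a hypersurface double point. The transversal singularity at a general point of $C$ is $A_1$ or $A_2$.*

Proof. See [15], §2, with the erratum, and [16], §1 and Proposition 3.1. $\bullet$

Applying [8], 3.17 and 3.18, to $(\tilde X,\epsilon E)$, we see that $X$ is $\mathbf Q$-factorial and $\rho(\tilde X)=\rho(X)+1$. Also $X$ is Calabi-Yau, and $\mathbf R\pi_*\mathcal O_{\tilde X}=\mathcal O_X$.

Recall that a Gorenstein singularity is canonical if and only if it is rational. By Elkik [2], small deformations of $X$ are therefore again Calabi-Yau threefolds with canonical hypersurface singularities. The total space of such a family over a non-singular base is also Gorenstein and canonical.

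By a *crepant model* of a variety $Z$ we mean a projective birational morphism $\psi:Z'\to Z$ with $Z'$ normal and $K_{Z'}=\psi^*K_Z$.

**Lemma 1.2.**

*(a) The only crepant models of $X$ are $X$ and $\tilde X$.*

*(b) $V=\mathcal I_C/\mathcal I_C^2$ is locally free of rank 3 on $C$, and $\pi$ is the blow-up of $C$. The scheme $\pi^{-1}(C)$ is $E$. It is a conic bundle in $\mathbf P(V)$ with reduced general fibre.*

Proof. (a) Let $\psi:X'\to X$ be a crepant model. As $\tilde X$ is non-singular, $E$ is the only exceptional divisor over $X$ of discrepancy zero. So $\psi$ contracts at most one divisor, the transform $E'$ of $E$. If $A$ is ample on $X'$, then $A-\psi^*\psi_*A$ is exceptional and $\psi$-ample. If it is zero, $\psi$ is finite and $X'=X$. Otherwise $-E'$ is $\psi$-ample by the negativity lemma, and
$$X'=\mathbf{Proj}\bigoplus_{k\ge0}\{h\in\mathcal O_X : \operatorname{ord}_Eh\ge k\}.$$
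The same description applies to $\tilde X$, so $X'=\tilde X$.

(b) Locally $X=\{F=0\}\subset\mathbf C^4$, with coordinates $x_1,x_2,x_3,s$ in which $C=\{x=0\}$ and
$$F=q_s(x)+(\text{terms of order}\ge3\text{ in }x).$$
The quadratic form $q_s$ is non-zero for all $s$, and has rank at least 2 for general $s$. Thus $V$ is free on the $x_i$. The blow-up $X'$ of $C$ is locally a hypersurface and is crepant by adjunction. Its exceptional divisor is the reduced conic bundle $\{q_s=0\}$. One blow-up resolves an $A_1$ or $A_2$ point, so $X'$ is non-singular off finitely many conics, and hence normal. By (a), $X'=\tilde X$. $\bullet$

Write $p$ for the projections of $E$ and $\mathbf P(V)$ to $C$. Let $g$ be the genus of $C$, and put
$$M=\det V\otimes\omega_C,\qquad v=\deg V,\qquad m=\deg M,\qquad c=1-g.$$
Since $E$ is a conic bundle, $\mathbf Rp_*\mathcal O_E=\mathcal O_C$ and $\mathbf Rp_*\mathcal O_E(1)=V$. We have $\omega_E=\mathcal O_E(E)=\mathcal O_E(-1)$ and $\omega_{\mathbf P(V)}=p^*M(-3)$. By adjunction, the equation $q$ of $E$ is a section of $p^*M^{-1}(2)$. Hence $E^3=2v-m$. Since $m=v-2c$, this gives
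$$v=E^3-2c,\qquad m=E^3-4c.\tag{1.2.1}$$

**Proposition 1.3.** *The integer $\delta=\chi(\Omega^1_X)-\chi(\Omega^1_{\tilde X})$ is equal to $14(1-g)-2E^3$.*

Proof. Embed $X$ in a non-singular projective variety $W$, with normal bundle $\mathcal N$. As $X$ is a reduced local complete intersection, there is a locally free resolution
$$0\to\mathcal N^\vee\to\Omega^1_W|_X\to\Omega^1_X\to0.\tag{1.3.1}$$
It stays exact on applying $\pi^*$, because the first map stays generically injective. So $\chi(\pi^*\Omega^1_X)=\chi(\Omega^1_X)$. Let $\mathcal G$ be the torsion subsheaf of $\pi^*\Omega^1_X$. The exact sequence
$$0\to\mathcal G\to\pi^*\Omega^1_X\to\Omega^1_{\tilde X}\to\Omega^1_{\tilde X/X}\to0\tag{1.3.2}$$
gives $\delta=\chi(\mathcal G)-\chi(\Omega^1_{\tilde X/X})$.

We first check that both of these sheaves are killed by a local equation $e$ of $E$. Work on the chart $x_i=ey_i$, $y_1=1$, of the blow-up. There $\Omega^1_{\tilde X/X}$ is generated by $dy_2$ and $dy_3$, and $e\,dy_i=dx_i-y_i\,dx_1$ is zero in it. Thus $\Omega^1_{\tilde X/X}=\Omega^1_{E/C}$.

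Next, $\pi^*\Omega^1_X=\mathcal O^4/\mathcal O\,\pi^*dF$, and $\pi^*dF=e\theta$ with
$$\theta|_E=\sum_i\frac{\partial q_s}{\partial x_i}(y)\,dx_i.$$
The general conic is reduced, so $\theta$ vanishes only in codimension $\ge2$. Hence $\mathcal O^4/\mathcal O\theta$ is torsion-free and $\mathcal G=\mathcal O\theta/\mathcal Oe\theta$.

It follows that $\mathcal G$ is the kernel of multiplication by $e$, that is,
$$\mathcal G=\underline{\mathrm{Tor}}_1(\pi^*\Omega^1_X,\mathcal O_E(E)).$$
We compute this from (1.3.1). The sheaf $\Omega^1_X|_C$ is an extension of $\omega_C$ by $V$, so it is locally free of rank 4 with determinant $M$. The kernel of $\mathcal N^\vee|_C\to\Omega^1_W|_C$ is therefore a line subbundle. Taking determinants and using $\omega_X\cong\mathcal O_X$ shows that this kernel is $M$. So $\mathcal G=p^*M\otimes\omega_E$, and Serre duality on $E$ gives
$$\chi(\mathcal G)=\chi(M^{-1})=c-m.$$

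Finally, the Euler and conormal sequences of $E\subset\mathbf P(V)$ over $C$, followed by Serre duality on $E$, give
$$\begin{aligned}\chi(\Omega^1_{E/C})&=\chi(E,p^*V(-1))-\chi(\mathcal O_E)-\chi(E,p^*M(-2))\\&=\chi(V^\vee)-c-\chi(V\otimes M^{-1})\\&=3m-2v-c.\end{aligned}$$
Thus $\delta=2v-4m+2c$, which is $14c-2E^3$ by (1.2.1). $\bullet$

**Theorem 1.4.** *If $g\ge1$ and $\delta\le0$, then $X$ is smoothable.*

Proof. Let $\tilde{\mathcal X}\to B$ be the Kuranishi family of $\tilde X$. By the Bogomolov-Tian-Todorov theorem, $B$ is a ball in $H^1(T_{\tilde X})$, which we shrink as needed. Since $\pi_*\mathcal O_{\tilde X}=\mathcal O_X$ and $R^1\pi_*\mathcal O_{\tilde X}=0$, the map $\pi$ extends to a morphism $\tilde{\mathcal X}\to\mathcal X$ over $B$, where $\mathcal X$ is a flat deformation of $X$ ([7], 11.4). The maps $\pi_t:\tilde X_t\to X_t$ on the fibres are birational.

Let $Z\subset\tilde{\mathcal X}$ be the union of the positive-dimensional fibres of the $\pi_t$. It is a closed analytic set with $Z\cap\tilde X=E$.

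*Step 1. No component of $Z$ meeting $\tilde X$ is a divisor.*

Suppose that $\mathcal E$ is such a divisor, so that $\mathcal E|_{\tilde X}=kE$ with $k>0$. We may assume that $\mathcal E$ lies in a neighbourhood $U$ of $E$ in $\tilde{\mathcal X}$ which retracts onto $E$. Choose a metric on $\mathcal O(\mathcal E)$ for which the canonical section has norm 1 outside a closed subset of $\tilde{\mathcal X}$ contained in $U$. Let $\tau$ be its Chern form.

For $\alpha\in H^1(C,\mathbf R)$, let $\tilde\alpha$ be a closed real 1-form on $U$ extending the class $p^*\alpha$. Then $\gamma_\alpha=\tilde\alpha\wedge\tau$ is a closed real 3-form on $\tilde{\mathcal X}$. If $\omega_t$ is a holomorphically varying generator of $H^0(\Omega^3_{\tilde X_t})$, then
$$\int_{\tilde X_t}\gamma_\alpha\wedge\omega_t=\int_{\mathcal E_t}\tilde\alpha\wedge\omega_t=0,$$
because a holomorphic 3-form vanishes on a surface.

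The class $[\omega_0]$ and the first derivatives of $[\omega_t]$ at $0$ span $H^{3,0}\oplus H^{2,1}$, since contraction with $\omega_0$ identifies $H^1(T_{\tilde X})$ with $H^{2,1}$. So $[\gamma_\alpha]\in H^3(\tilde X)$ is orthogonal to this space. Being real, it is also orthogonal to the conjugate space, and so it is zero. But $E$ has degree $-2$ on the conics, so
$$\int_{\tilde X}\gamma_\alpha\wedge\gamma_\beta=k\int_E\tilde\alpha\wedge\tilde\beta\wedge\tau=-2k^2\int_C\alpha\wedge\beta.$$
As $g\ge1$, this is non-zero for some $\alpha$ and $\beta$, a contradiction.

*Step 2. For general $t$, $\pi_t$ is an isomorphism.*

By Step 1, a general $\pi_t$ contracts at most finitely many curves. The local resolution $0\to\mathcal O\to\mathcal O^4\to\Omega^1_{X_t}\to0$ shows that $\Omega^1_{X_t}$ has depth $\ge2$ at every point. It agrees with the torsion-free sheaf $\pi_{t*}\Omega^1_{\tilde X_t}$ off a finite set, and hence everywhere.

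The same resolution is exact on every fibre, so $\Omega^1_{\mathcal X/B}$ is flat over $B$. We may therefore compute $\delta$ at $t$:
$$\delta=\chi(\Omega^1_{X_t})-\chi(\Omega^1_{\tilde X_t})=\operatorname{length}R^1\pi_{t*}\Omega^1_{\tilde X_t}.$$
If $\pi_t$ contracted a curve, a Kähler class in $H^1(\Omega^1_{\tilde X_t})$ would have non-zero degree on it, and would give a non-zero section of $R^1\pi_{t*}\Omega^1_{\tilde X_t}$. Since $\delta\le0$, no curve is contracted. Thus $X_t\cong\tilde X_t$ is non-singular. $\bullet$

For rational $C$ we need only the following inequality. Related calculations for non-normal $E$ appear in [4] and [16].

**Lemma 1.5.** *If $g=0$, then $E^3\le8$.*

Proof. Regard $q$ as a section of $S^2V\otimes M^{-1}$. If the general conic is non-singular, then $\det q$ is a non-zero section of a line bundle of degree $2v-3m=8-E^3$, and we are done.

Otherwise $q$ has generic rank 2, so it is a section of $S^2V'\otimes M^{-1}$ for a rank 2 subbundle $V'\subset V$. Put $d=\deg V/V'$, and let $\sigma=\mathbf P(V/V')\subset E$ be the curve of vertices. Since $q$ vanishes to second order along $\sigma$, we have $\Omega^1_E|_\sigma=\Omega^1_{\mathbf P(V)}|_\sigma$. This rank 3 bundle is a quotient of $\Omega^1_{\tilde X}|_\sigma$, and so equals it. Comparing degrees gives $m-3d=0$, that is, $E^3=3d+4$.

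The discriminant of $q$ as a binary form is a non-zero section of a line bundle of degree $2(v-d-m)=2(2-d)$. It must vanish somewhere. If it did not, the lines in the fibres would form an étale double cover of $\mathbf P^1$, and $E$ would be reducible. Hence $d\le1$ and $E^3\le7$. $\bullet$

## §2. Counting Deformations.

Put $\rho=\rho(X)$. Choose numerically independent very ample line bundles $L_1,\dots,L_\rho$ on $X$ with no higher cohomology. They give an embedding
$$X\subset W=\prod_{i=1}^{\rho}\mathbf P(H^0(L_i)).$$
Let $\mathcal N$ be the normal bundle, and put $a=h^0(T_W|_X)$.

**Proposition 2.1.** $\dim_{[X]}\operatorname{Hilb}(W)\ge a+h^1(T_{\tilde X})+\delta-1$.

Proof. By the Euler sequence, $H^j(T_W|_X)=H^{j+1}(\mathcal O_X)^{\oplus\rho}$ for $j\ge1$. So $\chi(T_W|_X)=a+\rho$, and by Serre duality $h^1(\Omega^1_W|_X)=\rho$. The image of the composite
$$H^1(\Omega^1_W|_X)\to H^1(\Omega^1_X)\to H^1(\Omega^1_{\tilde X})$$
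contains the $\rho$ independent classes $c_1(\pi^*L_i)$. The first map is therefore injective.

The sheaf $\Omega^1_X$ is torsion-free, because $X$ is normal and $dF$ vanishes only in codimension 2. Hence $H^0(\Omega^1_X)\subseteq H^0(\Omega^1_{\tilde X})=0$. Now (1.3.1) gives $H^1(\mathcal N^\vee)=0$, or dually $H^2(\mathcal N)=0$.

At a local complete intersection, the Hilbert scheme has dimension at least $h^0(\mathcal N)-h^1(\mathcal N)$ ([6], §I.2). Since $H^2(\mathcal N)=0$, this is at least $\chi(\mathcal N)$. By Serre duality and (1.3.1),
$$\chi(\mathcal N)=-\chi(\mathcal N^\vee)=\chi(T_W|_X)+\chi(\Omega^1_X)=a+\rho+\chi(\Omega^1_{\tilde X})+\delta.$$
Finally, $\chi(\Omega^1_{\tilde X})=h^{1,2}(\tilde X)-h^{1,1}(\tilde X)=h^1(T_{\tilde X})-\rho-1$. $\bullet$

*Example 2.2.* Let $X\subset\mathbf P^4$ be a general quintic singular along a line. Then $V=\mathcal O(-1)^{\oplus3}$, so $E^3=-1$ and $\delta=16$. It is 21 conditions for a quintic to be singular along a given line, and the lines form a 6-dimensional family. So these quintics have codimension $15=\delta-1$ among all quintics.

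**Lemma 2.3.** *Let $\mathcal X\to S$ be a flat family of Calabi-Yau threefolds over a non-singular variety, and let $\phi:\mathcal Y\to\mathcal X$ be a crepant model. Then for every $s\in S$, the scheme-theoretic fibre $\mathcal Y_s$ is a crepant model of $\mathcal X_s$.*

Proof. By induction on $\dim S$, it is enough to show that $\phi$ remains a crepant model over a non-singular irreducible divisor $S'\subset S$. Let $\mathcal X'$ and $\mathcal Y'=\phi^*\mathcal X'$ be the preimages of $S'$.

Since $\mathcal X'$ is canonical, the pair $(\mathcal X,\mathcal X')$ is plt by inversion of adjunction ([8], 5.50). This means that all exceptional divisors have discrepancy $>-1$. Now
$$K_{\mathcal Y}+\mathcal Y'=\phi^*(K_{\mathcal X}+\mathcal X'),$$
so an exceptional component of $\mathcal Y'$ would have discrepancy $\le-1$. Hence $\mathcal Y'$ is the strict transform of $\mathcal X'$. The same equation shows that $(\mathcal Y,\mathcal Y')$ is plt, so $\mathcal Y'$ is normal ([8], 5.51). It is crepant over $\mathcal X'$ by adjunction. $\bullet$

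We shall use the following two theorems.

(A) *A quasi-projective variety with canonical singularities has a crepant model which is $\mathbf Q$-factorial and terminal* ([1], Corollary 1.4.3).

(B) *A $\mathbf Q$-factorial Calabi-Yau threefold with terminal singularities is smoothable* ([12], Theorem 1.3).

**Theorem 2.4.** *If $\delta\ge2$, then $X$ is smoothable.*

Proof. By Proposition 2.1, there is an irreducible component $H$ of $\operatorname{Hilb}(W)_{red}$ through $[X]$ with
$$\dim H>a+h^1(T_{\tilde X}).\tag{2.4.1}$$
Shrink $H$ about $[X]$ so that its members are Calabi-Yau threefolds on which $H^1(L_i)=0$ for all $i$. Here $L_i$ denotes the restriction of the $i$-th hyperplane bundle of $W$.

If the geometric generic member of $H$ has a Weil divisor which is not $\mathbf Q$-Cartier, choose one, and let $K$ be a finite extension of $\mathbf C(H)$ over which it is defined. Otherwise let $K=\mathbf C(H)$. Let $S$ be a quasi-projective resolution of the normalization of $H$ in $K$, and let $0\in S$ lie over $[X]$. Let $\mathcal X\subset W\times S$ be the induced family.

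By (A), $\mathcal X$ has a $\mathbf Q$-factorial terminal crepant model $\phi:\mathcal Y\to\mathcal X$. By Lemmas 2.3 and 1.2(a), $\mathcal Y_0$ is either $\tilde X$ or $X$.

*Step 1. $\mathcal Y_0$ is not $\tilde X$.*

Suppose that it is. Then $\mathcal Y\to S$ is smooth near $\mathcal Y_0$. So over an analytic neighbourhood of $0$, it is pulled back from the Kuranishi family of $\tilde X$ by a holomorphic map $\kappa$ to $Def(\tilde X)$. Choose $s$ near $0$ at which the generically finite map $S\to H$ is an immersion. Let $T$ be the fibre of $\kappa$ through $s$, so that
$$\dim_sT\ge\dim H-h^1(T_{\tilde X}).$$

Over $T$, the family $\mathcal Y$ is the product $\mathcal Y_s\times T$. The maps $f_t:\mathcal Y_t\to\mathcal X_t\subset W$ therefore define a holomorphic map $T\to\operatorname{Hom}(\mathcal Y_s,W)$. This is injective near $s$, since $f_t$ determines its image $\mathcal X_t$. Using semicontinuity, we get
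$$\dim_sT\le h^0(f_s^*T_W)\le h^0(f_0^*T_W)=a.$$
These two inequalities contradict (2.4.1).

*Step 2. For very general $s$, $\mathcal X_s$ is $\mathbf Q$-factorial and terminal.*

By Step 1, $\mathcal Y_0=X$. After shrinking $S$, the map $\phi$ is finite and birational, hence an isomorphism. So $\mathcal X$ is $\mathbf Q$-factorial and terminal. Its general fibre is then terminal, and its generic fibre is $\mathbf Q$-factorial. By the choice of $K$, the geometric generic fibre is $\mathbf Q$-factorial too. A very general fibre is isomorphic to the geometric generic fibre as an abstract scheme ([14], Lemma 2.1), and so is also $\mathbf Q$-factorial.

*Step 3. Conclusion.*

By (B), a very general $\mathcal X_s$ has a smoothing. Since $H^2(\mathcal O_{\mathcal X_s})=0$ and $H^1(L_i)=0$, the bundles $L_i$ and their sections extend over this smoothing, which can thus be realized inside $W$. So $[\mathcal X_s]$ lies in the closure of the open set of non-singular subschemes in $\operatorname{Hilb}(W)$. Such points are Zariski dense in $H$, so this closure also contains $[X]$. $\bullet$

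*Proof of Theorem 0.1.* By Proposition 1.3, $\delta=14(1-g)-2E^3$ is even. If $g\ge1$, then either $\delta\le0$ and Theorem 1.4 applies, or $\delta\ge2$ and Theorem 2.4 applies. If $g=0$ and $E^3\ne7,8$, then $E^3\le6$ by Lemma 1.5. Hence $\delta\ge2$, and Theorem 2.4 applies again. $\bullet$

*Remark 2.5.* The count accounts for the two exceptions in Theorem 0.1. For $g=0$ and $E^3=7$ or $8$, we have $\delta=0$ or $-2$, and Proposition 2.1 provides no extra moduli. For $E^3=6$ it guarantees one, and that is enough even when $Def(X)$ is singular.

## Bibliography

[1] Birkar, C., Cascini, P., Hacon, C., and McKernan, J., "Existence of Minimal Models for Varieties of Log General Type," *J. Amer. Math. Soc.*, **23** (1990), 405–468.

[2] Elkik, R., "Singularités rationnelles et déformations," *Invent. Math.*, **47** (1978), 139–147.

[3] Friedman, R., "Simultaneous Resolution of Threefold Double Points," *Math. Ann.*, **274** (1986), 671–689.

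[4] Gross, M., "Deforming Calabi-Yau Threefolds," *Math. Ann.*, **308** (1997), 187–220.

[5] Gross, M., "Primitive Calabi-Yau Threefolds," *J. Differential Geom.*, **45** (1997), 288–318. Numbering refers to the preprint alg-geom/9512002.

[6] Kollár, J., *Rational Curves on Algebraic Varieties*, Springer-Verlag, 1996.

[7] Kollár, J., and Mori, S., "Classification of Three-dimensional Flips," *J. Amer. Math. Soc.*, **5** (1992), 533–703.

[8] Kollár, J., and Mori, S., *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[9] Manetti, M., "Cohomological Constraint on Deformations of Compact Kähler Manifolds," *Adv. Math.*, **186** (2004), 125–142.

[10] Namikawa, Y., "On Deformations of Calabi-Yau 3-folds with Terminal Singularities," *Topology*, **33** (1994), 429–446.

[11] Namikawa, Y., "On Deformations of $\mathbf Q$-factorial Symplectic Varieties," *J. Reine Angew. Math.*, **599** (2006), 97–110.

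[12] Namikawa, Y., and Steenbrink, J., "Global Smoothing of Calabi-Yau Threefolds," *Invent. Math.*, **122** (1995), 403–419.

[13] Reid, M., "The Moduli Space of 3-folds with $K=0$ May Nevertheless Be Irreducible," *Math. Ann.*, **278** (1987), 329–334.

[14] Vial, C., "Algebraic Cycles and Fibrations," *Doc. Math.*, **18** (2013), 1521–1553.

[15] Wilson, P.M.H., "The Kähler Cone on Calabi-Yau Threefolds," *Invent. Math.*, **107** (1992), 561–583; Erratum, **114** (1993), 231–233.

[16] Wilson, P.M.H., "Symplectic Deformations of Calabi-Yau Threefolds," *J. Differential Geom.*, **45** (1997), 611–637.

*Correction to [1]: the year of publication is 2010.*
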